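\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Computable Pontryagin duality by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupini, Melnikov and Nies proved that a torsion-free abelian group is computably presentable exactly when its dual has an effectively compact presentation. We give a short proof based on integration against Haar measure, which is uniform and applies to every countable abelian group. We also give short proofs of their refinement that ignores the group operation, and of their duality theorems for totally disconnected locally compact groups.
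\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Pontryagin--van Kampen duality matches a countable discrete abelian group $G$ with the compact group $\widehat G$ of its homomorphisms into the circle $\TT=\RR/\ZZ$. The main theorem of Lupini, Melnikov and Nies \cite[Theorem 1.1]{LMN} says that for torsion-free $G$ this correspondence preserves computability in both directions. Their proof combines Dobritsa's theorem on computable bases, an effective version of \v{C}ech cohomology, and Khisamiev's theorem on c.e.\ presentations.

We prove the theorem with none of these tools, by means of two observations.
\begin{itemize}
\item The Fourier coefficients of the Haar measure of $\widehat G$, viewed inside $\TT^{\NN}$, are the answers to the word problem of $G$. So the measure is computable, and its support is $\widehat G$.
\item An almost additive map from a compact group to $\TT$ is close to a character, and distinct characters are far apart. So one fixed accuracy is enough to name all characters and to decide their addition table.
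\end{itemize}
All groups below are abelian and Polish. Numbered references to \cite{LMN} follow its arXiv version of May 2021.

\subsection{Earlier work}
The duality between torsion and profinite groups was studied effectively by Smith \cite{Smith} and Melnikov \cite{Mel}. Melnikov also metrized the dual of an arbitrary computable group, after using Dobritsa's theorem \cite{Dob} to pass to a copy with a computable maximal independent set. Lupini, Melnikov and Nies added effective compactness and the converse in the torsion-free case. Downey and Melnikov \cite{DM} later simplified the computation of \v{C}ech cohomology by using covers with decidable intersections. That route still passes through nerves and through Khisamiev's theorem \cite{Khi}, of which Maia \cite{Maia} has recently given a new proof by strong jump inversion.

The closest precedent for our first observation comes from operator algebras. Fox \cite[Corollary 3.22]{Fox} showed that the $C^*$-algebra of a computable amenable group is computably presentable. Together with the computable Gelfand duality of \cite{Gelfand}, this gives an effectively compact presentation of the space $\widehat G$. Proposition~\ref{prop:compact} can be regarded as an elementary replacement for that combination. The connection between Haar measure and effective compactness of a given computably metrized group is due to Rute \cite{Rute}; see also \cite{PSZ}.

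The stability of homomorphisms behind the second observation is classical, as is its proof by averaging; see Kazhdan \cite{Kaz}. Searching for approximate solutions of a stable equation is also a familiar device, used for instance in \cite{Gelfand} to compute the unit of a $C^*$-algebra. To our knowledge it has not been applied to Pontryagin duality before.

\subsection{Compact groups: the main result}

\begin{theorem}\label{thm:main}
For a countable abelian group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has a computable presentation;
\item $\widehat G$ has an effectively compact presentation as a topological group.
\end{enumerate}
If $G$ is torsion-free, they are also equivalent to:
\begin{enumerate}
\item[(3)] the space $\widehat G$ is homeomorphic to an effectively compact space.
\end{enumerate}
All the implications are uniform.
\end{theorem}

For torsion-free $G$, the equivalence of (1) and (2) is \cite[Theorem 1.1]{LMN}. We prove it in Section~\ref{sec:compact}. We have not seen it stated for mixed groups; the list of known dualities in \cite{Gelfand} contains the torsion and torsion-free cases.

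The proof in \cite{LMN} also yields $(3)\to(1)$, which is needed for the applications to spaces given there. We prove this refinement in Section~\ref{sec:connected}, using maps to the circle in place of nerves. Khisamiev's theorem enters only at that point, and we include a short and complete proof of it.

\subsection{Beyond compact groups}
The same method gives Theorems 1.2 and 1.3 of \cite{LMN}, which concern totally disconnected locally compact (t.d.l.c.) groups.

\begin{theorem}\label{thm:tdlc}
Let $G$ be a computable abelian t.d.l.c.\ group.
\begin{enumerate}
\item $\widehat G$ is computably metrizable.
\item If $\widehat G$ is t.d.l.c., then it has a computable t.d.l.c.\ presentation.
\end{enumerate}
\end{theorem}

The converse of (2) follows by applying (2) to $\widehat G$. The proof of (1) in \cite{LMN} requires an extension of Dobritsa's theorem to inverse systems, which occupies Section 9 of that paper. We never change the given presentation, so this step disappears.

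\section{Preliminaries}

\subsection{Discrete groups and duality}
A \emph{computable presentation} of a countable group is a listing $G=\{g_0,g_1,\dots\}$ for which the relation $g_i+g_j=g_k$ is decidable. We allow repetitions, so that finite groups need no separate treatment. Equality is then decidable too, and deleting repetitions gives the usual notion.

We use the following classical facts \cite{Morris,Rudin}. For locally compact $G$, evaluation identifies $G$ with the dual of $\widehat G$, and characters of closed subgroups extend to $G$. The dual of a discrete group is compact. It is connected iff the group is torsion-free, and totally disconnected iff the group is torsion. A compact group has a translation invariant probability measure, its Haar measure. This measure is positive on non-empty open sets, and $\int e^{2\pi i\chi}=0$ for each non-zero character $\chi$.

For $t\in\TT$, let $\|t\|$ be the distance from $t$ to $0$. For compact $X$, we give the group $C(X,\TT)$ of continuous maps the norm $\|f\|=\max_x\|f(x)\|$. A \emph{lift} of a map into $\TT$ is a continuous real function that equals it modulo $1$.

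\subsection{Effectively compact spaces}
A Polish space is \emph{computably metrized} if it is given with a complete metric $d$ and a dense sequence of \emph{special points} whose distances are uniformly computable. A \emph{basic ball} is an open ball with a special centre and a rational radius. The space is \emph{effectively compact} if from a rational $\epsilon>0$ we can compute a finite cover by basic $\epsilon$-balls. In a presentation of a group, the operations must also be computable. Finite powers of an effectively compact space are effectively compact. So is the group $\TT^\NN$ with the metric $\sum_i2^{-i}\|x_i-y_i\|$.

\begin{fact}[see \cite{DM}]\label{fact:max}
The maximum and the minimum of a computable real function on an effectively compact space are computable, uniformly.
\end{fact}

In particular one can enumerate all finite covers by basic balls, as the definition in \cite{LMN} demands: the balls $B(a_i,r_i)$ cover the space iff $\min_x\max_i(r_i-d(x,a_i))>0$. The next two lemmas are standard, and their proofs are uniform.

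\begin{lemma}\label{lem:closed}
Let $X$ be effectively compact, and let $K\neq\emptyset$ be the zero set of a computable function $\psi\colon X\to[0,\infty)$. Suppose that the basic balls meeting $K$ can be enumerated. Then $K$ has a dense sequence of uniformly computable points of $X$, and is effectively compact with these as special points.
\end{lemma}

\begin{proof}
Starting from any basic ball $B(a_0,r_0)$ that meets $K$, search for basic balls $B(a_n,r_n)$ meeting $K$ with $r_{n+1}<r_n/2$ and $d(a_n,a_{n+1})+r_{n+1}<r_n$. Their centres converge effectively to a point of $K\cap B(a_0,r_0)$. This gives a dense sequence $(y_i)$ in $K$. The balls $B(y_i,\epsilon)$, $i\le m$, cover $K$ iff
\[
\psi(x)+\sum_{i\le m}\max\{0,\epsilon-d(x,y_i)\}
\]
has positive minimum on $X$. By Fact~\ref{fact:max} we can search for such an $m$.
\end{proof}

A \emph{rational polynomial} on $X$ is a polynomial over $\QQ$ in the functions $d(\cdot,a)$, with $a$ special. For compact $X$ these are dense in $C(X,\RR)$, by the Stone--Weierstrass theorem.

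\begin{lemma}\label{lem:dense}
If $X$ is effectively compact, then $C(X,\TT)$ has a dense sequence $(f_n)$ of uniformly computable functions.
\end{lemma}

\begin{proof}
Enumerate the pairs $p,q$ of rational polynomials with $\min(p^2+q^2)>0$, and list the functions $\frac1{2\pi}\arg(p+iq)$. They are dense, since $p+iq$ can be taken arbitrarily close to $e^{2\pi if}$ for any $f\in C(X,\TT)$.
\end{proof}

\section{The compact case: proof of $(1)\leftrightarrow(2)$}\label{sec:compact}

\subsection{Effective compactness of the dual}
Let $G=\{g_0,g_1,\dots\}$ be a computable presentation. The map $\chi\mapsto(\chi(g_i))_i$ identifies $\widehat G$ with the closed subgroup
\[
K=\{x\in\TT^\NN : x_i+x_j=x_k\text{ whenever }g_i+g_j=g_k\}.
\]
The implication $(1)\to(2)$ is the following proposition.

\begin{proposition}\label{prop:compact}
Uniformly in the presentation, $K$ has a dense sequence of computable points of $\TT^\NN$, and this sequence makes $K$ an effectively compact group.
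\end{proposition}

\begin{proof}
Let $\mu$ be the Haar measure of $K$. For integers $m_0,\dots,m_n$, the map $x\mapsto\sum_jm_jx_j$ is the character of $K$ given by evaluation at $\sum_jm_jg_j$. Therefore
\[
\int_K e^{2\pi i\sum_jm_jx_j}\,d\mu(x)=
\begin{cases}1&\text{if }\sum_jm_jg_j=0,\\ 0&\text{otherwise.}\end{cases}
\]
We can decide which case holds, so we can integrate every trigonometric polynomial with coefficients in $\QQ(i)$. These polynomials are uniformly dense in the continuous functions on $\TT^\NN$. Given a computable $h\colon\TT^\NN\to\RR$ and $\epsilon>0$, Fact~\ref{fact:max} lets us search for one within $\epsilon$ of $h$. Hence $\int_Kh\,d\mu$ is computable, uniformly in $h$.

A basic ball $B(a,r)$ meets $K$ iff
\[
\int_K\max\{0,r-d(x,a)\}\,d\mu(x)>0,
\]
so the basic balls meeting $K$ can be enumerated. Also, $K$ is the zero set of the computable function
\[
\psi(x)=\sum_{g_i+g_j=g_k}2^{-i-j-k}\,\|x_i+x_j-x_k\|.
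\]
Now apply Lemma~\ref{lem:closed}. The operations of $K$ are computed in $\TT^\NN$, and the result is approximated by searching through the special points of $K$.
\end{proof}

\begin{remark}
In \cite[\S4.2.3]{LMN}, Proposition 3.3 of \cite{Mel} is quoted as saying that $K$ need not have a computable dense sequence. As worded there, this conflicts with Proposition~\ref{prop:compact}. We have not checked the original formulation, and nothing here depends on it. It is true that linear dependence in $G$ may be undecidable. However, a single relation with a very large coefficient cuts out a nearly dense subgroup of a torus, so it need not be known in order to approximate $K$ to a given accuracy.
\end{remark}

\subsection{Approximate characters}
Let $K$ be a compact group. For a function $f$ from $K$ to $\TT$ or $\RR$, put
\[
\partial f(x,y)=f(x)+f(y)-f(x+y).
\]
The second alternative in the next lemma is used only in Section~\ref{sec:connected}.

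\begin{lemma}\label{lem:average}
Let $f\in C(K,\TT)$, and let $c$ be a lift of $\partial f$. Suppose that $\max|c|<1/4$ or that $K$ is connected. Put $h(x)=\int_Kc(x,z)\,dz$, using Haar measure. Then $f-h$, taken modulo $1$, is a character.
\end{lemma}

\begin{proof}
The continuous function
\[
c(x,y)+c(x+y,z)-c(y,z)-c(x,y+z)
\]
is zero modulo $1$, because the values of $f$ cancel. So it is integer-valued. In the first case its absolute value is less than $1$. In the second case it is constant, and it vanishes at $(0,0,0)$. Either way it is identically zero. Integrating over $z$ gives $c(x,y)+h(x+y)-h(y)-h(x)=0$, that is, $c=\partial h$. Thus the continuous map $f-h$ is additive modulo $1$.
\end{proof}

We need two consequences of these definitions and the lemma.
\begin{itemize}
\item[(A)] \emph{If $\|\partial f\|<1/20$, then $\|f-\chi\|<1/20$ for some character $\chi$.} Apply the lemma to the lift with values in $(-1/20,1/20)$, and note that $\max|h|\le\max|c|$.
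\item[(B)] \emph{Every non-zero character has norm at least $1/3$.} Indeed, if $0<t<1/3$, then some multiple of $t$ lies in $[1/3,2/3)$.
\end{itemize}

\subsection{Computing the discrete dual}
Since $G$ is isomorphic to the dual of $\widehat G$, the implication $(2)\to(1)$ follows from the next proposition.

\begin{proposition}\label{prop:discrete}
If $K$ is an effectively compact group, then $\widehat K$ has a computable presentation, uniformly.
\end{proposition}

\begin{proof}
Take $(f_n)$ from Lemma~\ref{lem:dense}. By Fact~\ref{fact:max} the reals $\|\partial f_n\|$ are uniformly computable, so we can list those $f_n$ with $\|\partial f_n\|<1/20$ as $u_0,u_1,\dots$. By (A), choose characters $\chi_i$ with $\|u_i-\chi_i\|<1/20$.

Every character $\chi$ occurs among the $\chi_i$. For if $\|f_n-\chi\|<1/60$, then $\|\partial f_n\|<1/20$. So $f_n$ is some $u_i$, and $\chi_i=\chi$ by (B). Also, by (B),
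\begin{align*}
\chi_i+\chi_j=\chi_k&\implies\|u_i+u_j-u_k\|<\tfrac3{20}<\tfrac16,\\
\chi_i+\chi_j\ne\chi_k&\implies\|u_i+u_j-u_k\|>\tfrac13-\tfrac3{20}>\tfrac16.
\end{align*}
Comparing the computable real $\|u_i+u_j-u_k\|$ with $1/6$ therefore decides whether $\chi_i+\chi_j=\chi_k$.
\end{proof}

This completes the proof of \cite[Theorem 1.1]{LMN}, for all countable abelian groups.

\section{The connected case without the operation: proof of $(3)\to(1)$}\label{sec:connected}

The implication $(2)\to(3)$ is trivial. To prove $(3)\to(1)$ we can no longer test a map for approximate additivity. Instead we consider all maps to $\TT$, modulo those that have a lift.

\subsection{Maps to the circle}
For compact $X$, let $L(X)\le C(X,\TT)$ be the subgroup of maps that have a lift. It contains every $f$ with $\|f\|<1/2$, so it is open, and hence also closed. The quotient $C(X,\TT)/L(X)$ is Bruschlinsky's group \cite{Bru}, and it depends only on the topology of $X$. The following is a theorem of van Kampen \cite{vK}.

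\begin{lemma}\label{lem:vK}
If $K$ is a compact connected group, then $C(K,\TT)=\widehat K\oplus L(K)$.
\end{lemma}

\begin{proof}
Suppose that a character has a lift $h$; we may assume $h(0)=0$. By connectedness the integer-valued function $\partial h$ is zero. So $h(K)$ is a compact subgroup of $\RR$, and $h=0$.

Now let $f\in C(K,\TT)$. Constants have lifts, so we may assume $f(0)=0$. The map $y\mapsto\partial f(\cdot,y)$ from $K$ to $C(K,\TT)$ is continuous and sends $0$ to $0$. By connectedness its range lies in $L(K)$. Since $\partial f(0,y)=0$, the map $\partial f(\cdot,y)$ has a unique lift $c(\cdot,y)$ vanishing at $0$. If $\|\partial f(\cdot,y)-\partial f(\cdot,y')\|<\epsilon<1/2$, then this difference has a lift vanishing at $0$ with values in $(-\epsilon,\epsilon)$. By uniqueness that lift is $c(\cdot,y)-c(\cdot,y')$. Thus $c$ is continuous on $K^2$, and Lemma~\ref{lem:average} gives $f\in\widehat K+L(K)$.
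\end{proof}

\subsection{Khisamiev's theorem}
Let $F=\bigoplus_{n\in\NN}\ZZ e_n$, and list its elements effectively as $w_0,w_1,\dots$.

\begin{proposition}\label{prop:khi}
Let $N\le F$ be c.e., with $F/N$ torsion-free and non-zero. Then some automorphism of $F$ maps $N$ onto a computable subgroup $R$. An algorithm for $R$ can be found from an enumeration of $N$.
\end{proposition}

The underlying idea is Khisamiev's \cite{Khi}, as sketched in \cite{LMN}: an element that turns out to be zero is reinterpreted as a very large element. We carry this out with transvections, which move each new relation away from all elements already decided. They change only the coordinates in $F$, so we never have to check that we are building the right group.

\begin{proof}
\emph{Notation.} Let $N_s$ consist of the elements of $F$ in the rational span of the first $s$ elements enumerated into $N$. These subgroups are uniformly computable, and their union is $N$ because $F/N$ is torsion-free. Call $n$ a \emph{pivot} of $N_s$ if some element of $N_s$ has its last non-zero coordinate at $n$. Gaussian elimination computes the finite set of pivots, and shows that the $e_n$ with $n$ not a pivot form a basis of $V_s=\QQ\otimes(F/N_s)$. Let $k_s$ be the least number that is not a pivot of $N_{s+1}$.

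If $N_{s+1}=N_s$, put $\lambda_s=0$. Otherwise $N_{s+1}$ has exactly one new pivot $p$. Let $\lambda_s(x)$ be the $e_p$-coordinate of $x$ in $V_s$. This is non-zero on only finitely many $e_n$, so after scaling by a positive integer we have $\lambda_s\colon F\to\ZZ$. Then:
\begin{itemize}
\item[(a)] $\lambda_s(e_{k_s})=0$ and $N_{s+1}\cap\ker\lambda_s=N_s$;
\item[(b)] for each $n$, we have $\lambda_s(e_n)=0$ for all but finitely many $s$.
\end{itemize}
To see this, suppose that $p$ is the new pivot at $s$. The vector $e_{k_s}$ is a basis vector of $V_s$ other than $e_p$, so $\lambda_s(e_{k_s})=0$. In $V_s$, each $e_n$ is a combination of basis vectors of index at most $n$, so $\lambda_s(e_n)=0$ for $n<p$. This gives (b), since a number becomes a pivot at most once. It also shows that $\lambda_s$ is non-zero on an element of $N_{s+1}$ whose last non-zero coordinate is at $p$. As $N_{s+1}/N_s$ is torsion-free of rank one, (a) follows.

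By (a), the map $\sigma_s(x)=x+\lambda_s(x)e_{k_s}$ is an automorphism of $F$ fixing $N_s$ pointwise, and $\sigma_s^m(x)=x+m\lambda_s(x)e_{k_s}$. If $m\ne0$ and both $x$ and $\sigma_s^m(x)$ lie in $N_{s+1}$, then $\lambda_s(x)=0$ because $k_s$ is not a pivot, and so $x\in N_s$. Consequently,
\begin{equation}\tag{$*$}\label{eq:disjoint}
\text{the sets }\sigma_s^m(N_{s+1})\setminus N_s,\quad m\in\NN,\quad\text{are pairwise disjoint.}
\end{equation}

\emph{Construction.} Put $\tau_0=\mathrm{id}$, $\tau_{s+1}=\tau_s\circ\sigma_s^{m_s}$ and $R_s=\tau_s(N_s)$. Here $m_s\in\NN$ is the least number for which $R_{s+1}\setminus R_s$ contains none of $w_0,\dots,w_s$. This condition is decidable, and by \eqref{eq:disjoint} each $w_i$ rules out at most one value. The groups $R_s$ increase. Their union $R$ is computable, since $w_i\in R$ iff $w_i\in R_i$.

\emph{Verification.} If every number became a pivot, then by induction every $e_n$ would lie in $N$, contrary to $F/N\neq0$. So the non-decreasing sequence $(k_s)$ has a constant value $k$ for $s\ge t$, say. By (b), $\lambda=\sum_{s\ge t}m_s\lambda_s$ is a well-defined homomorphism $F\to\ZZ$, and by (a), $\lambda(e_k)=0$. Hence
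\[
\tau(x)=\tau_t\bigl(x+\lambda(x)e_k\bigr)
\]
is an automorphism of $F$. For $s\ge t$ we have $\tau_s(x)=\tau_t\bigl(x+\sum_{t\le r<s}m_r\lambda_r(x)e_k\bigr)$, and the $\lambda_r$ with $r\ge s$ vanish on $N_s$. So $\tau$ agrees with $\tau_s$ on $N_s$, and $\tau(N)=R$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Let $G$ be torsion-free and non-zero, and let $X$ be an effectively compact space homeomorphic to $\widehat G$. By Lemma~\ref{lem:vK}, $C(X,\TT)/L(X)\cong G$. Map $F$ to this quotient by $e_n\mapsto f_n$, with $(f_n)$ as in Lemma~\ref{lem:dense}. The map is onto, because the cosets of $L(X)$ are open.

A function $f$ lies in $L(X)$ iff $\|f-p\|<1/2$ for some rational polynomial $p$, taken modulo $1$. By Fact~\ref{fact:max}, the kernel $N$ of our map is therefore c.e. Proposition~\ref{prop:khi} gives $G\cong F/N\cong F/R$ with $R$ computable, and $(w_i+R)_i$ is a computable presentation.

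This procedure is uniform for $G\ne0$. To include $G=0$, list only zeros until two special points of $X$ are seen to have positive distance. If that happens, then $G\neq0$, and we continue the list with the presentation just obtained. \qed

\section{The t.d.l.c.\ case: proof of Theorem~\ref{thm:tdlc}}

Following \cite{LMN}, a \emph{computable t.d.l.c.\ presentation} has the form $G=\varprojlim(A_i,\phi_i)$. The $A_i$ are uniformly computable discrete groups, and the $\phi_i\colon A_i\to A_{i-1}$ are uniformly computable epimorphisms whose kernels are finite and can be computed as finite sets. Since $\TT$ has no small subgroups, every character of $G$ factors through some $A_i$. Thus $\widehat G=\bigcup_i\widehat{A_i}$.

Let $P$ be the kernel of $G\to A_0$, a compact open subgroup. Its image $P_i$ in $A_i$ can be computed as a finite set: choose a preimage of each element of $P_{i-1}$ and add $\ker\phi_i$. Hence $\widehat P=\bigcup_i\widehat{P_i}$ is a computable discrete group. By searching for successive preimages, lift the $n$-th element of $A_0$ to an element $b_n\in G$ whose coordinates $b_n(i)\in A_i$ are computable. Then $P$ and the $b_n$ generate $G$.

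\subsection{Metrizing the dual}
Define a continuous injective homomorphism
\[
\Phi\colon\widehat G\to\widehat P\times\TT^\NN,\qquad
\Phi(\chi)=\bigl(\chi|_P,\,(\chi(b_n))_n\bigr).
\]
The target is a computably metrized group, with the discrete metric on the first factor. The preimage of each slice $\{\xi\}\times\TT^\NN$ is a coset of the compact group $\widehat{A_0}$. So $\Phi$ is a homeomorphism onto a closed subgroup.

Uniformly in $i$, Proposition~\ref{prop:compact} gives a dense sequence in $\widehat{A_i}$ of characters whose values we can compute. For each such $\chi$, the point $\Phi(\chi)$ is computable. Indeed, $\chi(b_n)$ is the value at $b_n(i)$, and $\chi|_{P_i}$ can be determined exactly because its values are multiples of $1/|P_i|$. Taken over all $i$, these points are dense in $\Phi(\widehat G)$. With the inherited metric and operations, they give a computably metrized presentation of $\widehat G$. This proves (1).

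\subsection{Totally disconnected duals}
If $\widehat G$ is t.d.l.c., then its subgroup $\widehat{A_0}$ is totally disconnected, so $A_0$ is torsion. The groups $U_n=\langle P,b_0,\dots,b_{n-1}\rangle$ are then compact and open, and their union is $G$. Therefore $\widehat G=\varprojlim\widehat{U_n}$ under the restriction maps, which are onto.

The image $E_{n,i}$ of $U_n$ in $A_i$ is a finite group with known generators, so it can be computed as a finite set. Hence the discrete groups $\widehat{U_n}=\bigcup_i\widehat{E_{n,i}}$ and the restriction maps are uniformly computable. The kernel of $\widehat{U_{n+1}}\to\widehat{U_n}$ consists of the characters of $E_{n+1,0}$ that vanish on $E_{n,0}$, so it too can be computed as a finite set. This proves (2). \qed

\end{document}
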